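\documentclass[aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\lie{\pounds}
\def\W{\mathcal{W}}
\def\R{\mathcal{R}}
\def\Q{\mathcal{Q}}
\def\J{\mathcal{J}}
\def\Om{\boldsymbol{\Omega}}

\begin{document}

\title{Quasi-local null horizons with arbitrary flux: Classical phase space and an exact first law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The horizon of a black hole that absorbs matter and gravitational waves both expands and shears. Existing phase space treatments of such a null boundary restrict the infalling fields, as for quasi-local conformal Killing horizons, or are perturbative, or hold the temperature fixed, or give variations of energy and entropy that cannot be integrated. In this paper, we construct a phase space of Einstein--Maxwell--scalar theory, in four or more dimensions, whose inner boundary carries arbitrary expansion, shear and matter flux. With a suitable boundary symplectic term, the flux through the horizon is purely radiative. We obtain the first law $\delta E=T\delta S+\Omega\,\delta J+\Phi\,\delta Q$ exactly, as the condition for time evolution to be Hamiltonian. Here $E$ and $S$ are functions on phase space, $T$ is uniform on every cut, and $S$ never decreases. We also classify the local entropies of this type. One of them reproduces the apparent horizon area and the mass of the Vaidya solution in every dimension.
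\end{abstract}

\maketitle

\section{Introduction}

The boundary of a black hole is a null hypersurface, and its mechanics is best understood when this hypersurface does not change. In a stationary spacetime, the event horizon is a Killing horizon with constant surface gravity $\kappa$. The mass, area $\mathcal A$, angular momentum and charge of neighbouring solutions are related by $\delta M=\kappa\,\delta\mathcal A/8\pi G+\Omega\,\delta J+\Phi\,\delta Q$ \cite{BCH}. Together with the area theorem and particle creation, this identifies $\mathcal A/4G$ as an entropy and $\kappa/2\pi$ as a temperature \cite{Bek,Haw}. Two features make the law thermodynamic: energy and entropy are functions of state, and the temperature is a single number. Real black holes absorb matter and radiation, and one would like to know whether these features survive.

Isolated horizons remove the assumption of stationarity from the exterior. In that framework the first law is the necessary and sufficient condition for time evolution to be Hamiltonian \cite{AFK,ABL}. However, nothing may cross an isolated horizon. Growing black holes can be described by trapping and dynamical horizons \cite{Hayward,AK}, for which a first law valid far from equilibrium has recently been given \cite{APS}. These horizons are spacelike while they grow, and that law refers to the changes produced by a physical process in one spacetime.

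A null boundary that grows is provided by a conformal Killing horizon (CKH) \cite{DH,JK,SD}. Chatterjee and Ghosh gave a quasi-local definition of such horizons, constructed their phase space and derived a first law \cite{CG1}, which they later extended to include rotation \cite{CG2}. They require the shear to vanish and the matter to be a scalar field obeying $\lie_l\varphi=\theta\varphi$, where $\theta$ is the expansion of the null normal $l$. Their boundary symplectic structure contains $\log|\theta|$, and time evolution has to be modified on the boundary fields in order to obtain a horizon energy. The resulting law contains terms in $\delta\theta$ and $\delta\varphi$, and its integrability is an additional requirement.

Much has since been learnt about general null boundaries. Their symplectic potential is known, as are the charges obtained when the surface gravity, or a variant of it, is held fixed \cite{Parattu,HF,CFP,ORS}. To first order about a stationary black hole, the first law holds for the dynamical entropy $(1-\lambda\partial_\lambda)\mathcal A/4G$, where $\lambda$ is the affine distance from the bifurcation surface \cite{RB,HWZ,VY}; second order corrections are studied in \cite{Fu}. Beyond perturbation theory, Ciambelli, Freidel and Leigh found a monotonic boost charge \cite{CFL}. Koivisto found a different monotonic entropy in four dimensions, which equals a quarter of the apparent horizon area in the Vaidya spacetime \cite{Koivisto}. It obeys a Clausius relation with a separate temperature on each generator, and its Hamiltonian meaning is discussed there for histories without flux. Exact local first laws for arbitrary null boundaries are derived in \cite{Adami,SST}. In these the energy variation is not integrable in general, and neither is the entropy variation of \cite{SST}. It is suggested in \cite{SST} that an integrable entropy cannot guarantee the second law without further restrictions. In this paper, we show that restrictions on the coordinates and the gauge are enough, and that the mechanics of isolated horizons then extends exactly to null horizons with arbitrary flux.

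We proceed as follows. In Section \ref{sec:geometry} we keep only the condition of \cite{CG1} on the acceleration of the null normal, in a generalised form, and use it to define an entropy density and a temperature. We show that our boundary conditions can be imposed on any caustic-free null hypersurface with compact cuts, as long as its state is sub-extremal. In Section \ref{sec:phase} we prove an identity, eqn.~\eqref{key}, which replaces the area and the acceleration by this entropy and temperature at the cost of a boundary symplectic term. The action principle, the conserved symplectic structure and the first law follow from it. We then determine which entropies can occur, and recover the phase space of \cite{CG1} as a special case. The standard formulae that we need are derived in the appendices.

\section{Geometrical setting and boundary conditions}\label{sec:geometry}

Let $\mathcal M$ be a manifold of dimension $n+2\geq4$ with a metric of signature $(-,+,\dots,+)$, a Maxwell potential $A_a$ and scalar fields $\varphi^i$. All fields are smooth, and $A_a$ is globally defined near the inner boundary $\Delta$. This boundary is foliated by spacelike cuts $v=\mathrm{const}$, which are copies of a compact, connected $n$-manifold $C$ with coordinates $x^A$. Time evolution is generated by $t=\partial_v$. A dot denotes $\partial_v$, and $\oint$ denotes $\int d^nx$ over a cut. When $\Delta$ is null, its future directed normal with $\lie_l v=1$ is
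\begin{equation}
l=\partial_v+U^A\partial_A .
\end{equation}
Let $\bar l$ be the other null normal to the cuts, with $l\cdot\bar l=-1$. Let $q_{AB}$ be the metric of a cut and $a=\sqrt{\det q}$ its area density. The shear, expansion, acceleration and rotation form of $l$ are defined by
\begin{equation}
\nabla_Al_B=\sigma_{AB}+\frac{\theta}{n}\,q_{AB},\qquad l^b\nabla_bl^a=\kappa\, l^a,\qquad \omega_A=-\bar l^{\,b}\nabla_Al_b ,
\end{equation}
so that $\lie_la=\dot a+\partial_A(aU^A)=a\theta$. The electric flux density is $e=aF_{ab}l^a\bar l^{\,b}$ and the electric potential is $\Phi=-A_al^a$. With Einstein's equation, the Raychaudhuri equation reads
\begin{equation}\label{ray}
\lie_l\theta=\Big(\kappa-\frac{\theta}{n}\Big)\theta-\R,\qquad \R=\sigma_{AB}\sigma^{AB}+8\pi G\,T_{ab}l^al^b .
\end{equation}
We shall use a second future directed null normal $k$, and mark its coefficients by a label $k$. Writing $l=Nk$ and $\psi=\log N$, one has
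\begin{equation}\label{rescale}
\theta=N\theta_k,\qquad \kappa=N\kappa_k+\lie_l\psi,\qquad \omega_A=\omega^{(k)}_A+\partial_A\psi,\qquad \R=N^2\R_k .
\end{equation}

\subsection*{Quasi-local thermal horizon}

Fix a smooth positive function $w$ on an interval containing the origin, with $w(0)=1$. We define the entropy density $s$, the local surface gravity $\varkappa$ and the momentum density $p_A$ by
\begin{equation}\label{defs}
s=a\,\exp\Big[-\int_0^{\theta_k}\frac{dy}{w(y)}\Big],\qquad
\varkappa=\frac{N\,a\,w(\theta_k)}{s},\qquad
p_A=-\frac{a\,\omega^{(k)}_A}{8\pi G}+eA_A .
\end{equation}
Fix also a set of commuting vector fields $\phi_I$ on $C$, which need not be symmetries. Every cut is then assigned the numbers
\begin{equation}\label{charges}
S=\frac{1}{4G}\oint s,\qquad J_I=\oint\phi_I^A\,p_A,\qquad Q=\oint e .
\end{equation}
Finally, let $M(S,J_I,Q)$ be a smooth function with $\partial M/\partial S>0$ on its domain. In four dimensions with $\Lambda=0$, the natural choice is the mass of the sub-extremal Kerr--Newman solution, as in \cite{ABL,APS}.

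{\it Definition}: The boundary $\Delta$, equipped with $k$ and with the above coordinates and gauge, is a quasi-local thermal horizon if:
\begin{enumerate}
\item $\Delta$ is null and has topology $C\times\mathbb R$.
\item The field equations hold at $\Delta$, and $T_{ab}l^al^b\geq0$.
\item The normal $k$ satisfies $\kappa_k-\theta_k/n=w(\theta_k)$.
\item On every cut, $\varkappa=2\pi T$, $U^A=\Omega^I\phi^A_I$, and $\Phi$ is constant, with
\begin{equation}\label{eos}
T=\frac{\partial M}{\partial S},\qquad \Omega^I=\frac{\partial M}{\partial J_I},\qquad \Phi=\frac{\partial M}{\partial Q}
\end{equation}
evaluated at the values \eqref{charges} of that cut.
\end{enumerate}

Let us explain these conditions. The first excludes caustics and the entry of new generators. The second holds for all solutions of the theory considered below. No condition is placed on the shear, on the sign of the expansion, or on the way in which matter crosses $\Delta$.

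The third condition selects a reference normal. The most useful choices of $w$ are linear,
\begin{equation}\label{linear}
w=1-\beta\theta_k,\qquad s=a\,(1-\beta\theta_k)^{1/\beta},\qquad \beta\neq0 .
\end{equation}
For $\beta=-1/n$, the condition says that the conformally invariant surface gravity $\kappa_k-2\theta_k/n$ equals one. In four dimensions this is the fifth boundary condition of \cite{CG1}, with their null normal divided by its (positive) conformal surface gravity. For $\beta=1$, $k$ is the boost in the dressing time of \cite{CFL}, and $s$ is proportional to their boost charge density. For $n=2$ and $\beta=1/2$, $s$ is the entropy density of \cite{Koivisto}. For any $w$, eqn.~\eqref{ray} gives $\lie_k\theta_k=w\theta_k-\R_k$. Therefore $\lie_ks=s(\theta_k-\lie_k\theta_k/w)=s\R_k/w$, that is,
\begin{equation}\label{clausius}
\varkappa\,\lie_ls=a\,\R\ \geq\ 0 .
\end{equation}
Thus $S$ does not decrease from any cut to any later one.

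For the linear choices, $k$ can be written down explicitly. Let the generators start from a cut $B$, let $\lambda$ be an affine parameter vanishing on $B$, and compute $a$ in coordinates $y^A$ that are constant along the generators. Set
\begin{equation}\label{V}
V=\int_0^\lambda a^{\beta-1/n}\,d\lambda',\qquad k=V\partial_V=V a^{1/n-\beta}\,\partial_\lambda .
\end{equation}
Then $\kappa_k=\partial_\lambda(Va^{1/n-\beta})=1+(1/n-\beta)\theta_k$, as required. A change of $y^A$, or of the scale of $\lambda$, multiplies $V$ by a constant on each generator, so $k$ depends only on $B$. It remains to check that $w>0$. Since $w=1$ on $B$ and
\begin{equation}\label{monotone}
\lie_k\big(a^\beta w\big)=\beta\,a^\beta\,\R_k ,
\end{equation}
this is automatic for $\beta>0$. For $\beta<0$ it holds whenever $\theta\geq0$, and in particular on an event horizon.

The fourth condition contains the zeroth law. It too can be met by a choice of coordinates and gauge. Choose any cut to the future of $B$, and drag it along the vector field $\hat l=(s/aw)\,k$, with flow parameter $\tau$. The resulting cuts approach $B$ as $\tau\to-\infty$. Lift the $\phi_I$ from the space of generators to these cuts, and choose a gauge with $A_ak^a=0$. Then $S$, $J_I$ and $Q$ are known functions of $\tau$, and so are the right hand sides of \eqref{eos}. We now take three steps, none of which changes $S$, $J_I$ or $Q$. First, we define $v$ by $dv=d\tau/2\pi T$, so that $l=2\pi T\,\hat l$ and $\varkappa=2\pi T$. Secondly, we define $x^A$ by moving $y^A$ along the commuting flows of the $\phi_I$ through the parameters $\int\Omega^Idv$, so that $l=\partial_v+\Omega^I\phi_I$. Thirdly, we add $-(\partial M/\partial Q)\,dv$ to $A_a$, which is a gauge transformation.

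Hence, for $\beta>0$, every caustic-free null hypersurface issuing from a compact cut is a quasi-local thermal horizon, for as long as $(S,J_I,Q)$ stays in the domain of $M$. If $M$ is a function of $S>0$ alone, even this proviso is absent. On a weakly isolated horizon with $\kappa>0$ one may take $k=l/\kappa$. Then $s=a$ and $\varkappa=\kappa$, and condition 4 reduces to the choice of time evolution made in \cite{AFK,ABL}.

\section{Action principle and the classical phase space}\label{sec:phase}

We use metric variables, which are convenient in arbitrary dimension. The action is
\begin{equation}\label{action}
I=\int_{\mathcal M}\sqrt{-g}\,\Big[\frac{R-2\Lambda}{16\pi G}-\frac14F_{ab}F^{ab}-\frac12h_{ij}(\varphi)D_a\varphi^iD^a\varphi^j-P(\varphi)\Big].
\end{equation}
Here $h_{ij}$ is positive definite and $D_a\varphi^i=\partial_a\varphi^i-A_a\zeta^i$, where $\zeta^i(\varphi)$ is a Killing field of $h_{ij}$ that preserves $P$ and may vanish. The coordinates are extended off $\Delta$ as in appendix \ref{app:coords}. The location of $\Delta$ and the vector fields $t$ and $\phi_I$ are the same for all configurations, while $l$ and $k$ vary. As in \cite{CG1}, we assume fall-off conditions such that no symplectic flux passes through infinity, and the surface terms there are total variations.

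\subsection*{Variation of the action}

The contribution of $\Delta$ to $\delta I$ is $\int dv\,\vartheta(\delta)$, where (see appendix \ref{app:variation})
\begin{equation}\label{theta1}
\vartheta=\W-\oint\Big[\frac{\mu\,\delta a-\delta(a\theta)}{8\pi G}+U^A\delta\pi_A+\Phi\,\delta e\Big]+\delta\Q_t .
\end{equation}
We have set
\begin{equation}\label{Qt}
\mu=\kappa+\frac{n-1}{n}\,\theta,\qquad \pi_A=-\frac{a\,\omega_A}{8\pi G}+eA_A,\qquad
\Q_t=\oint\Big[\frac{a\kappa}{8\pi G}+U^A\pi_A+\Phi e\Big],
\end{equation}
and
\begin{equation}\label{W}
\W(\delta)=\oint a\,\Big[\frac{\sigma^{AB}\delta q_{AB}}{16\pi G}+h_{ij}\,l^aD_a\varphi^i\,\delta\varphi^j+q^{AB}\,l^aF_{aA}\,\delta A_B\Big].
\end{equation}
The one-form $\W$ is the radiative part of the potential. It vanishes, for every variation, when no gravitational waves or matter cross the cut, even if the cut is expanding. The difficulty lies in the remaining terms of \eqref{theta1}.

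We now use the third boundary condition. By \eqref{rescale}, it gives $\mu-\theta=Nw+\lie_l\psi$. Hence
\begin{align*}
\mu\,\delta a-\delta(a\theta)&=(Nw+\lie_l\psi)\,\delta a-a\,\delta(N\theta_k)\\
&=N\,(w\,\delta a-a\,\delta\theta_k)+(\lie_l\psi)\,\delta a-a\theta\,\delta\psi .
\end{align*}
The definition \eqref{defs} gives $w\,\delta a-a\,\delta\theta_k=(aw/s)\,\delta s$, and we arrive at the identity
\begin{equation}\label{key}
\mu\,\delta a-\delta(a\theta)=\varkappa\,\delta s+(\lie_l\psi)\,\delta a-a\theta\,\delta\psi .
\end{equation}
Substituting $\lie_l\psi=\dot\psi+U^A\partial_A\psi$ and $a\theta=\dot a+\partial_A(aU^A)$, and integrating by parts,
\begin{equation}
\oint\big[(\lie_l\psi)\,\delta a-a\theta\,\delta\psi\big]=\oint\big[\dot\psi\,\delta a-\dot a\,\delta\psi+U^A\delta(a\,\partial_A\psi)\big].
\end{equation}
The last term converts $\pi_A$ into $p_A=\pi_A+a\,\partial_A\psi/8\pi G$. Therefore
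\begin{equation}\label{theta2}
\vartheta=\W-\alpha-\frac{1}{8\pi G}\oint\big(\dot\psi\,\delta a-\dot a\,\delta\psi\big)+\delta\Q_t,\qquad
\alpha=\oint\Big[\frac{\varkappa\,\delta s}{8\pi G}+U^A\delta p_A+\Phi\,\delta e\Big].
\end{equation}
Neither the field equations nor the fourth condition has been used so far. The one-form $\alpha$ has the form familiar from isolated horizons, with $s$ in place of the area density. When the fourth condition holds,
\begin{equation}\label{alphaexact}
\alpha=T\,\delta S+\Omega^I\delta J_I+\Phi\,\delta Q=\delta M .
\end{equation}
Since $\dot\psi\,\delta a-\dot a\,\delta\psi=\partial_v(\psi\,\delta a)-\delta(\psi\dot a)$, we add to the action the term
\begin{equation}
I_\Delta=\int dv\,\Big[M-\Q_t-\frac{1}{8\pi G}\oint\psi\,\dot a\Big].
\end{equation}
Apart from terms on the initial and final cuts, the contribution of $\Delta$ to $\delta(I+I_\Delta)$ is then $\int dv\,\W$. The variational principle is thus well defined when the conformal class of $q_{AB}$, the scalar fields and $A_B$ are held fixed on $\Delta$, at arbitrary values.

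\subsection*{Covariant phase space and the symplectic structure}

The phase space consists of solutions with a quasi-local thermal horizon that issues from a cut $B$, with fields smooth up to $B$. Let $\Theta^a$ be the symplectic potential of \eqref{action}, and $\J^a(\delta_1,\delta_2)=\delta_1\Theta^a(\delta_2)-\delta_2\Theta^a(\delta_1)$ the symplectic current \cite{IW}. Let $\Sigma_v$ be a slice extending from the cut $v$ to infinity. Conservation of $\J^a$ gives
\begin{equation}\label{bulkflux}
\frac{d}{dv}\int_{\Sigma_v}\J=-\delta\vartheta ,
\end{equation}
where $\delta$ acting on a one-form is the exterior derivative on phase space. The exterior derivative of the third term in \eqref{theta2} is a total time derivative, because $\delta(\dot\psi\,\delta a-\dot a\,\delta\psi)=\partial_v(\delta\psi\wedge\delta a)$. We therefore define
\begin{equation}\label{Omv}
\Om_v(\delta_1,\delta_2)=\int_{\Sigma_v}\J(\delta_1,\delta_2)+\frac{1}{8\pi G}\oint\big(\delta_1a\,\delta_2\psi-\delta_2a\,\delta_1\psi\big),
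\end{equation}
and find that
\begin{equation}\label{flux}
\frac{d\Om_v}{dv}=\delta\alpha-\delta\W .
\end{equation}
The boundary term pairs the area with a boost angle, as in \cite{CT,AFK}. It remains regular where the expansion vanishes. By \eqref{alphaexact}, $\delta\alpha=0$, so the only flux is that of the radiation. The symplectic structure of the exterior together with the radiation it has lost,
\begin{equation}\label{Om}
\Om=\Om_v+\int_{-\infty}^{v}dv'\,\delta\W ,
\end{equation}
is then independent of $v$. The integral converges because $\W$ is linear in $l$, which vanishes on $B$ and so falls off exponentially as $v\to-\infty$.

For arbitrary flux, the last term in \eqref{Om} cannot be replaced by a local expression in the fields pulled back to $\Delta$. Indeed, take two perturbations of a neutral scalar field about a Schwarzschild black hole, with compact support on $\Delta$. Such an expression vanishes at early and late times, whereas $\int dv\,\delta\W=\int dv\oint a\,(\delta_1\dot\varphi\,\delta_2\varphi-\delta_2\dot\varphi\,\delta_1\varphi)$ need not vanish.

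\subsection*{Hamiltonian evolution and the first law}

The boundary conditions are invariant under translations of $v$ and under the flows of the $\phi_I$. Hence $\delta_t=\lie_t$ and $\delta_I=\lie_{\phi_I}$, acting on all fields including $k$, are vector fields on phase space. From appendix \ref{app:bulk},
\begin{equation}\label{bulkham}
\int_{\Sigma_v}\J(\delta,\delta_t)=\delta E^\infty-\delta\Q_t+\vartheta(\delta),\qquad
\int_{\Sigma_v}\J(\delta,\delta_I)=-\delta J_I^\infty+\delta\oint\phi_I^A\pi_A ,
\end{equation}
where $E^\infty$ and $J^\infty_I$ are the charges at infinity. The boundary term in \eqref{Omv} adds $\oint(\dot\psi\,\delta a-\dot a\,\delta\psi)/8\pi G$ to the first expression, which cancels the third term of \eqref{theta2}. It adds $\delta\oint a\,\phi_I^A\partial_A\psi/8\pi G$ to the second. Thus
\begin{equation}\label{ham1}
\Om_v(\delta,\delta_t)=\delta E^\infty-\alpha(\delta)+\W(\delta),\qquad
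\Om_v(\delta,\delta_I)=\delta J_I-\delta J_I^\infty .
\end{equation}
The second equation identifies $J_I$ as the angular momentum of the horizon. Next, Cartan's formula gives $(\delta\W)(\delta,\delta_t)=\delta[\W(\delta_t)]-\partial_v\W(\delta)$. Inserting this in \eqref{Om}, we get
\begin{equation}\label{ham2}
\Om(\delta,\delta_t)=\delta\big(E^\infty+\mathcal F\big)-\alpha(\delta),\qquad \mathcal F=\int_{-\infty}^vdv'\,\W(\delta_t).
\end{equation}
With \eqref{alphaexact}, this proves our main result.

{\it First law}: On the phase space of quasi-local thermal horizons, time evolution is generated by the Hamiltonian $H_t=E^\infty+\mathcal F-E_\Delta$. The horizon energy is $E_\Delta=M(S,J_I,Q)$, and
\begin{equation}\label{firstlaw}
\delta E_\Delta=T\,\delta S+\Omega^I\,\delta J_I+\Phi\,\delta Q
\end{equation}
on every cut of every solution, and for every variation tangent to the phase space.

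Of course, any function $M$ satisfies \eqref{firstlaw} by \eqref{eos}. The content of the result is that this function is the horizon term of the Hamiltonian, and hence that it is the charge, in the sense of \cite{WZ}, associated with the flux $\W$. To obtain the balance laws, we use the identity $\vartheta(\delta_\xi)=\dot\Q_\xi$ of appendix \ref{app:bulk}, where $\Q_{\phi_I}=-\oint\phi_I^A\pi_A$. For $\xi=t$, eqn.~\eqref{theta2} gives $\alpha(\delta_t)=\W(\delta_t)$. For $\xi=\phi_I$, we have $\delta_IM=\delta_I\Q_t=0$, and the third term of \eqref{theta2} equals $\partial_v\oint a\,\phi_I^A\partial_A\psi/8\pi G$. Together with \eqref{clausius}, this yields
\begin{equation}\label{balance}
\dot E_\Delta=\W(\delta_t),\qquad \dot J_I=-\W(\delta_I),\qquad
T\dot S=\oint a\,\Big[\frac{\sigma_{AB}\sigma^{AB}}{8\pi G}+T_{ab}l^al^b\Big].
\end{equation}
These equations are exact, and no term in $\theta^2$ or $\dot T$ appears in them.

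There is also a converse. Keep the first three conditions, but fix $N$, $U^A$ and $\Phi$ by any other rule that is invariant under translations of $v$ and has the same fall-off. Eqns.~\eqref{flux} and \eqref{ham2} still hold. They show that three statements are equivalent: $\Om$ is independent of $v$; $\delta_t$ is locally Hamiltonian; and $\alpha$ is closed, so that locally $\alpha=\delta E_\Delta$. This extends the theorem of \cite{AFK,ABL} to horizons with flux.

The zeroth law follows from the same requirement. Suppose that $\alpha=\delta E_\Delta$, that $U^A=\Omega^I\phi_I^A$ with $\Omega^I$ and $\Phi$ constant on cuts, and that $s$, $J_I$ and $Q$ can be varied independently. Then $E_\Delta$ is locally a functional of these variables, since $\alpha$ vanishes on variations that leave them fixed. If this functional does not refer to preferred coordinates on $C$, it is unchanged by $\delta s=\partial_A(sY^A)$ for any vector field $Y^A$. Hence $\oint sY^A\partial_A\varkappa=0$ for all $Y^A$, and $\varkappa$ is constant on each cut. So $E_\Delta$ is a function of $S$, $J_I$ and $Q$, and the fourth condition holds.

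For the four dimensional horizons of \cite{CG1}, we take $\beta=-1/2$ and obtain
\begin{equation}
S=\frac{1}{4G}\oint\frac{a}{(1+\theta_k/2)^{2}},\qquad l=\frac{2\pi T}{(1+\theta_k/2)^{3}}\;k .
\end{equation}
The normal used in \cite{CG1} is instead $\kappa_ck$, with $\kappa_c$ the conformal surface gravity. It has $\varkappa=\kappa_c(1+\theta_k/2)^3$, which is not determined by $s$. This is the origin of the extra $\delta\theta$ term in their law.

\subsection*{The entropy and finite processes}

We next ask which entropies can appear in an identity of the form \eqref{key}. Suppose that $s$ and $\psi$ are local functions of $a$, $\theta$ and $\varkappa>0$, smooth near $\theta=0$, and that $s=a$ when $\theta=0$. Since $a$ and $s$ are densities, covariance requires $s=a\,g(\theta,\varkappa)$ and $\psi=\psi(\theta,\varkappa)$. Comparing the coefficients of $\delta\theta$, $\delta\varkappa$ and $\delta a$ in \eqref{key}, we find
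\begin{equation}\label{class}
\theta\,\partial_\theta\psi=1+\varkappa\,\partial_\theta g,\qquad
\theta\,\partial_\varkappa\psi=\varkappa\,\partial_\varkappa g,\qquad
\mu-\theta=\varkappa g+\lie_l\psi .
\end{equation}
The integrability condition of the first two equations is $\theta\,\partial_\theta g+\varkappa\,\partial_\varkappa g=0$. Hence $g$ depends only on $y=\theta/\varkappa$, and
\begin{equation}
\psi=\log\varkappa+\nu(y),\qquad y\,\nu'=1+g' .
\end{equation}
Smoothness at $y=0$ forces $g'(0)=-1$. Choose the additive constant in $\psi$ so that $\nu(0)=0$, and put $k=e^{-\psi}l$. Then $\theta_k=ye^{-\nu}$, and the last equation in \eqref{class} becomes $\kappa_k-\theta_k/n=ge^{-\nu}$. Near $y=0$ the right hand side is a function $w(\theta_k)$, and one checks that $d\log g/d\theta_k=-1/w$ and $\varkappa=Nw/g$. These are the definitions \eqref{defs}. Our construction therefore exhausts all such entropies near equilibrium.

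In particular, they all have the form $s=a(1-\theta_k)+O(\theta_k^2)$. For a perturbed Killing horizon, with $B$ at the bifurcation surface, $k=\lambda\partial_\lambda$ at lowest order. So every one of them reduces at first order to the dynamical entropy of \cite{RB,HWZ,VY}. The area itself, $g=1$, is excluded by smoothness. It requires $\psi=\log|\theta|$, which is the logarithm found in \cite{CG1}.

A particular member of the family is selected by the Vaidya solution,
\begin{equation}
ds^2=-(1-u)\,dv^2+2\,dv\,dr+r^2d\Omega_n^2,\qquad u=\big(r_H(v)/r\big)^{n-1},
\end{equation}
whose apparent horizon lies at $r=r_H(v)$. On any outgoing spherical null hypersurface, $\dot r=(1-u)/2$, $\theta=n\dot r/r$ and $\kappa=(n-1)u/2r$. Take $N=(n-1)/2r$. Eqn.~\eqref{rescale} gives
\begin{equation}
\theta_k=\frac{n}{n-1}(1-u),\qquad \kappa_k=u+\frac{1-u}{n-1},\qquad \kappa_k-\frac{\theta_k}{n}=u=1-\frac{n-1}{n}\,\theta_k .
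\end{equation}
The third condition thus holds with $\beta=(n-1)/n$. From \eqref{defs},
\begin{equation}
s=a\,\Big(\frac{r_H}{r}\Big)^{n},\qquad \varkappa=\frac{n-1}{2r_H}.
\end{equation}
If $M(S)$ is the Schwarzschild--Tangherlini mass, the fourth condition holds in the original advanced time $v$. Then $4GS$ is the area of the apparent horizon and $E_\Delta$ is the Vaidya mass, however rapid the accretion. For $n=2$, the statement about $S$ is due to Koivisto \cite{Koivisto}.

Finally, consider a linear $w$, and suppose that the generators are future complete, with $\theta\geq0$ and $a$ bounded. Then $V\to\infty$, and $a$ tends to a limit $a_\infty$ on each generator. By \eqref{monotone}, the quantity $s^\beta=a^\beta-V\partial_Va^\beta$ is monotonic. Since $\int(V\partial_Va^\beta)\,d\log V$ converges, $V\partial_Va^\beta$ tends to zero along a sequence, and hence $s\to a_\infty$. So $4GS$ increases from the area of $B$ to the final area of the horizon. Suppose in addition that the process is axisymmetric and takes one Kerr--Newman black hole to another, through sub-extremal states, with $B$ on the past horizon of the initial black hole. Taking $\phi$ to be the axial Killing field and $M$ the Kerr--Newman mass, eqn.~\eqref{balance} gives
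\begin{equation}
M_{\rm final}-M_{\rm initial}=\int_{-\infty}^{\infty}dv\,\W(\delta_t).
\end{equation}
No smallness assumption is needed, beyond the absence of caustics.

\subsection*{Horizons without a flux term}

In \cite{CG1}, the symplectic structure is conserved without an integral over $\Delta$, because the matter flux is tied to the geometry. We can extend this to non-zero shear. Omit the Maxwell field and set $U^A=0$. Collect $\hat q=a^{-2/n}q$ and $\varphi^i$ into a single variable $X$, with the metric
\begin{equation}
\langle\delta X,\delta X\rangle=\tfrac14\,\mathrm{tr}\,(\hat q^{-1}\delta\hat q)^2+8\pi G\,h_{ij}\,\delta\varphi^i\delta\varphi^j .
\end{equation}
Then $8\pi G\,\W=\oint a\,\langle\dot X,\delta X\rangle$ and $\R=\langle\dot X,\dot X\rangle$. Eqn.~\eqref{ray} becomes $\ddot a=\mu\dot a-a\R$.

First, replace conditions 3 and 4 by $\theta\neq0$ and $\dot X=\theta\,\mathrm{grad}f$, for any function $f(X)$. Then $a\R=\dot a\dot f$, so that $\mu=\dot\chi$ with $\chi=\log|\dot a|+f$. Eqn.~\eqref{theta1} reduces to
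\begin{equation}
\vartheta=-\frac{1}{8\pi G}\oint\big(\dot\chi\,\delta a-\dot a\,\delta\chi\big)+\delta\Q_t .
\end{equation}
This is \eqref{theta2} with $\psi$ replaced by $\chi$ and with $\W-\alpha$ absent. The form \eqref{Omv} built from $\chi$ is therefore conserved. For $n=2$ and $f=4\pi G\varphi^2$, we recover the shear-free horizons of \cite{CG1} and their boundary symplectic structure, apart from the sign of the $\varphi^2$ term, which here is fixed by \eqref{ray}. However, \eqref{ham1} now reads $\Om_v(\delta,\delta_t)=\delta E^\infty$. With this boundary term, the Lie derivative along $t$ yields no horizon energy, which explains why it had to be modified in \cite{CG1}.

Alternatively, keep all four conditions, with $M=M(S)$, and impose $a\dot X=-\mathrm{grad}\,\mathcal U$ for a density $\mathcal U(X,x)$ on $C$. Then $8\pi G\,\W=-\delta\oint\mathcal U$. By \eqref{flux} and \eqref{ham1}, $\Om_v$ itself is conserved, and the Hamiltonian is
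\begin{equation}
H_t=E^\infty-M(S)-\frac{1}{8\pi G}\oint\mathcal U .
\end{equation}
The horizon data obey this equation for $X$, together with $\dot a=N\theta_ka$ and $\dot\theta_k=Nw\theta_k-\R/N$, where $N=2\pi Ts/aw$. This system contains no derivatives along $C$, and can be solved locally in $v$ from arbitrary initial values. It describes horizons that shear and gain entropy, and yet have a Hamiltonian with no flux term.

\section{Discussions}

We have shown that the mechanics of isolated horizons extends exactly to null horizons through which arbitrary matter and gravitational radiation fall. The conditions of \cite{CG1,CG2} on the shear, the matter field, the topology and the dimension are not needed. Time evolution acts as a Lie derivative on all fields, and the horizon energy is a function on phase space. The zeroth, first and second laws hold for the same temperature and entropy.

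This does not contradict the non-integrability found in \cite{SST}. There the temperature is $\kappa/2\pi$ and the symplectic structure has no boundary term. Here the temperature is $\varkappa/2\pi$, and the boundary term in \eqref{Omv} absorbs the last two terms of \eqref{key}. The same term lets the temperature depend on the state, so that the charge is the mass rather than the product $TS$ obtained at fixed surface gravity. The entropies of \cite{CFL} and \cite{Koivisto} are two members of our family. Each of them thereby enters a Hamiltonian first law with rotation, charge and a uniform temperature.

Some limitations should be stated. The entropy depends on the initial cut $B$, just as the perturbative entropy depends on the bifurcation surface, and beyond first order it depends on $w$. The angular momenta depend on the $\phi_I$, for which there is no preferred choice without symmetry. As for isolated horizons, the function $M$ is not fixed by the Hamiltonian framework and must be taken from the stationary solutions. We have not treated caustics or extremal states, and the conditions at infinity have been assumed. Outside the Vaidya family, we do not claim that $4GS$ is the area of a marginally trapped surface beyond first order. Nor have we shown that $T$ is the temperature recorded by a detector.

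The boundary term in \eqref{Omv} is the symplectic structure of an abelian BF theory on $\Delta$, with the scalar $\psi$ conjugate to the area form. It has the same form in and out of equilibrium. It would be interesting to see whether the state counting developed for isolated horizons can be carried out with $s$ in place of the area.

\appendix

\section{Coordinates near the horizon}\label{app:coords}

We keep $(v,x^A)$ constant along the null geodesics that leave $\Delta$ with tangent $-\bar l$, and let $z\geq0$ be their affine parameter. In these Gaussian null coordinates,
\begin{gather}
ds^2=2\,dv\,dz-\Upsilon\,dv^2+q_{AB}(dx^A-U^Adv)(dx^B-U^Bdv),\\
g^{ab}\partial_a\partial_b=2\,\partial_z(\partial_v+U^A\partial_A)+\Upsilon\,\partial_z^2+q^{AB}\partial_A\partial_B ,
\end{gather}
with $\Upsilon=0$ at $z=0$, and $\sqrt{-g}=a$. We extend the null normal by $l_a=\nabla_az$. Then $\delta l_a=0$ and $l=\partial_v+U^A\partial_A+\Upsilon\partial_z$. Using $l^b\nabla_bl_a=\frac12\nabla_a\Upsilon$ and $\omega_A=-\Gamma^z_{Az}$, we find on $\Delta$
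\begin{equation}\label{kappaomega}
\kappa=\tfrac12\partial_z\Upsilon=-\tfrac12\,l^bl^c\partial_zg_{bc},\qquad \omega_A=-\tfrac12\,l^b\partial_zg_{bA}.
\end{equation}
Also on $\Delta$,
\begin{gather}
\nabla_al^a=\theta+2\kappa,\qquad \nabla_a\delta l^a=a^{-1}\partial_A(a\,\delta U^A)+2\,\delta\kappa,\label{div}\\
\delta g^{ab}\,\nabla_al_b=2\,\omega_A\delta U^A-\sigma^{AB}\delta q_{AB}-\frac{2\theta}{n}\frac{\delta a}{a}.\label{dg}
\end{gather}

\section{Variation of the action}\label{app:variation}

The gravitational part of this calculation is known \cite{Parattu,HF,Adami}, and we repeat it to fix our conventions. The symplectic potential of \eqref{action} is the vector density
\begin{equation}
\Theta^a=\sqrt{-g}\,\Big[\frac{\nabla_b\gamma^{ab}-\nabla^a\gamma}{16\pi G}-F^{ab}\delta A_b-h_{ij}D^a\varphi^i\,\delta\varphi^j\Big],
\end{equation}
where $\gamma_{ab}=\delta g_{ab}$ and $\gamma$ is its trace. Since $\mathcal M$ lies at $z\geq0$, we have $\vartheta=-\oint\Theta^z$. Using $\delta l^b=-\gamma^{ab}l_a$ and $\delta(\nabla_al^a)=\nabla_a\delta l^a+\frac12l^a\nabla_a\gamma$,
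\begin{equation}
l_a(\nabla_b\gamma^{ab}-\nabla^a\gamma)=\nabla_a\delta l^a-2\,\delta(\nabla_al^a)+\delta g^{ab}\,\nabla_al_b .
\end{equation}
With \eqref{div} and \eqref{dg}, the gravitational contribution is
\begin{align}
\vartheta_G&=\frac{1}{16\pi G}\oint\Big[a\,\sigma^{AB}\delta q_{AB}+\frac{2\theta}{n}\,\delta a+2a\,\delta(\kappa+\theta)-2a\,\omega_A\delta U^A\Big]\nonumber\\
&=\frac{1}{8\pi G}\oint\Big[\tfrac12a\,\sigma^{AB}\delta q_{AB}-\mu\,\delta a+\delta(a\kappa+a\theta)-a\,\omega_A\delta U^A\Big].
\end{align}
For the Maxwell field, the inverse metric gives
\begin{equation}
a\,l_aF^{ab}\delta A_b=a\,q^{AB}l^aF_{aA}\,\delta A_B-e\,l^b\delta A_b ,
\end{equation}
and $l^b\delta A_b=-\delta\Phi-A_B\delta U^B$. The scalar fields contribute $\oint a\,h_{ij}\,l^aD_a\varphi^i\,\delta\varphi^j$. Adding the three parts,
\begin{equation}
\vartheta=\W+\oint\Big[\frac{\delta(a\kappa+a\theta)-\mu\,\delta a}{8\pi G}+\pi_A\delta U^A+e\,\delta\Phi\Big],
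\end{equation}
which is \eqref{theta1}.

\section{Bulk symplectic structure}\label{app:bulk}

Let $L$ be the Lagrangian density and $\xi$ a field-independent vector field. On solutions and linearised solutions, the Noether identities of \cite{IW} read
\begin{equation}\label{noether}
\Theta^a(\delta_\xi)-\xi^aL=\partial_bK^{ab},\qquad
\J^a(\delta,\delta_\xi)=\partial_b\big[\delta K^{ab}+\xi^a\Theta^b(\delta)-\xi^b\Theta^a(\delta)\big],
\end{equation}
where, for the action \eqref{action},
\begin{equation}
K^{ab}=\sqrt{-g}\,\Big[\frac{\nabla^b\xi^a-\nabla^a\xi^b}{16\pi G}-F^{ab}\xi^cA_c\Big].
\end{equation}
Near $\Delta$, take $\xi=\xi^v\partial_v+\xi^A(x)\partial_A$ with $\xi^v$ constant. Then $\xi_z=\xi^v$ is constant, so that
\begin{equation}
K^{vz}=-\frac{a}{16\pi G}\,l^b\xi^c\partial_zg_{bc}-e\,\xi^cA_c .
\end{equation}
Writing $\xi=\xi^vl+(\xi^A-\xi^vU^A)\partial_A$ and using \eqref{kappaomega},
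\begin{equation}
\Q_\xi:=\oint K^{vz}=\oint\Big[\xi^v\Big(\frac{a\kappa}{8\pi G}+\Phi e\Big)-(\xi^A-\xi^vU^A)\,\pi_A\Big].
\end{equation}
This agrees with \eqref{Qt} for $\xi=t$, and equals $-\oint\phi_I^A\pi_A$ for $\xi=\phi_I$. Integrating the $v$ component of the second identity in \eqref{noether} over $\Sigma_v$ gives the horizon term $-\delta\Q_\xi+\xi^v\vartheta(\delta)$, which proves \eqref{bulkham}. Integrating the $z$ component of the first identity over a cut gives $\vartheta(\delta_\xi)=\dot\Q_\xi$.

\end{document}
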